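# A short explicit proof of Winter's bound for alternating chains in Boolean lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter proved that, for large $n$, the Boolean lattice of dimension $2.02n$ has a red/blue colouring with no red–blue–red–blue chain and no monochromatic induced $Q_n$. We replace his probabilistic construction by a single inequality involving the size of a set and the sum of its elements. The verification takes under a page and gives $2.1n$. In a separate section we determine the asymptotics of the poset Erdős–Hajnal number of every fixed alternating chain.

## 1. Introduction

Let $Q_N$ be the set of subsets of $[N]=\{1,\dots,N\}$, ordered by inclusion. A *copy* of $Q_n$ in $Q_N$ is the image of a map $\psi:Q_n\to Q_N$ such that $I\subseteq J$ if and only if $\psi(I)\subseteq\psi(J)$. The poset Ramsey number $R(Q_n,Q_n)$ is the least $N$ such that every red/blue colouring of $Q_N$ has a monochromatic copy of $Q_n$.

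An *alternating $t$-chain* is a chain $Z_1\subsetneq\dots\subsetneq Z_t$ coloured red, blue, red, … in this order. Let $\widetilde R_t(n)$ be the least $N$ such that every red/blue colouring of $Q_N$ has an alternating $t$-chain or a monochromatic copy of $Q_n$. This is the poset Erdős–Hajnal number $\widetilde R(\dot C_t^{(rbr)},Q_n)$ of [8]. It is nondecreasing in $t$ and in $n$, and it is at most $R(Q_n,Q_n)$.

**Winter's theorem** [8, Theorem 5 and Corollary 6]. *For every $n$, $\widetilde R_2(n)=\widetilde R_3(n)=2n$. For $t\ge4$ and sufficiently large $n$,*
$$2.02n<\widetilde R_t(n)\le (t-1)n.$$
*In particular, $R(Q_n,Q_n)>2.02n$ for sufficiently large $n$.*

### Previous work

The difficult part is the lower bound. Earlier, the best bound was $R(Q_n,Q_n)\ge 2n+1$, due to Cox and Stolee [3], with an explicit colouring by Bohman and Peng [2]. Winter's proof constructs two random families of sets. It uses Stirling estimates, Chernoff's inequality, a greedy packing and a deletion step.

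Two later papers improve the bound on $R(Q_n,Q_n)$.

- Ivan and Wessels [7] refine Winter's random families. They obtain $7n/3-O(1)$ from 6 alternating layers and $2.7n-O(1)$ from 602 layers.
- Gajdzica, Hodor and Micek [4] prove the current record $\Omega((n/\log n)^{3/2})$, with a proof they attribute to ChatGPT-6 Astra. They use random monotone formulas on $\Theta(\sqrt{n/\log n})$ bands of levels.

Both proofs are probabilistic, and neither colouring is designed to avoid alternating 4-chains. To my knowledge, Winter's bounds are still the best published ones for $\widetilde R_4(n)$.

### What is new

The main contribution is the proof of the following theorem. It is deterministic, uses no counting or asymptotic estimates, and relies on no outside result.

**Theorem 1.** *Let $k\ge1$ and $N\ge4k$ be integers with*
$$N(N-4k+2)\le k^2. \tag{1}$$
*Then $\widetilde R_4(2k)>N$. Consequently, for every $t\ge4$, we have $\widetilde R_t(n)>2.02n$ for $n\ge41$, and $\widetilde R_t(n)>2.1n$ for $n\ge223$.*

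The rest of Winter's theorem follows from the next statement, since $\lfloor t/2\rfloor+1\le t-1$ for $t\ge4$. It improves his upper bound for every $t\ge5$.

**Theorem 2.** *For all $t\ge2$ and $n\ge1$, we have $2n\le\widetilde R_t(n)\le(\lfloor t/2\rfloor+1)\,n$.*

Sections 2 and 3 prove these two theorems, and hence Winter's theorem in full. Section 4 is a supplement that is not needed for this. It adapts the random construction of [4] to show that the new upper bound is asymptotically sharp.

**Theorem 3.** *For every fixed $t\ge2$, we have $\widetilde R_t(n)=(\lfloor t/2\rfloor+1-o(1))\,n$. In particular, $\widetilde R_4(n)=(3-o(1))n$.*

None of these results improves the bound of [4] on $R(Q_n,Q_n)$.

### Borrowed ideas

The four-class shape of our colouring, and the plan of finding the contradiction halfway up the copy, come from [8]. The same outer classes appear in [2], where the middle level of $Q_{2n}$ is coloured by the parity of the sum of elements. Sums modulo an integer are a classical tool for constant-weight codes [5], and they were used in [6] to gain one level in a poset Ramsey bound. The new point is that a modulus of order $n^2$, combined with a sliding window, gains linearly many levels.

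## 2. The explicit colouring

We start with an observation of Axenovich and Walzer [1]. Suppose that $\psi$ defines a copy of $Q_n$ in $Q_N$. For each $i\in[n]$, choose $w_i\in\psi(\{i\})\setminus\psi([n]\setminus\{i\})$. By monotonicity, $w_i\in\psi(I)$ if and only if $i\in I$. In particular the $w_i$ are distinct. Put $X=\{w_1,\dots,w_n\}$ and identify $i$ with $w_i$. The copy is then the image of an inclusion-preserving map $\phi:2^X\to Q_N$ with
$$\phi(Y)\cap X=Y\qquad\text{for all }Y\subseteq X. \tag{2}$$

### Proof of Theorem 1

**The colouring.** For $Z\subseteq[N]$, let $\rho(Z)\in\{0,\dots,k^2-1\}$ be the sum of the elements of $Z$, reduced modulo $k^2$. Call $Z$ *heavy* if
$$\rho(Z)<N\,(|Z|-2k+1),$$
and *light* otherwise. Adding an element to $Z$ raises the right side by $N$ and the left side by at most $N$. Hence supersets of heavy sets are heavy. Colour $Q_N$ as follows.

| Class | Sets $Z$ | Colour |
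|---|---|---|
| 1 | $\lvert Z\rvert<k$ | blue |
| 2 | $k\le\lvert Z\rvert\le N-k$, light | red |
| 3 | $k\le\lvert Z\rvert\le N-k$, heavy | blue |
| 4 | $\lvert Z\rvert>N-k$ | red |

The class never decreases along a chain. An alternating 4-chain would start in class at least 2 and change class three times, so there is none.

Suppose there is a monochromatic copy of $Q_{2k}$. Take $\phi$ and $X=\{x_1<\dots<x_{2k}\}$ as in (2).

**A sliding window.** *For every $A\subseteq[N]\setminus X$ there are $k$-element sets $Y,Y'\subseteq X$ with*
$$\rho(A\cup Y)<N\qquad\text{and}\qquad\rho(A\cup Y')>k^2-N.$$

To see this, consider the sums of the sets $A\cup\{x_{j+1},\dots,x_{j+k}\}$ for $j=0,\dots,k$. Step $j$ increases the sum by $x_{j+k}-x_j$, which is at least $k$ and less than $N$. The total increase is at least $k^2$, so some step reaches or passes a multiple of $k^2$ from strictly below. Let $Y'$ be the window just before this step and $Y$ the window just after it.

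**The contradiction.** By (2), the image under $\phi$ of a $k$-element subset of $X$ contains $k$ elements of $X$ and omits the other $k$. It therefore lies in class 2 or 3, so it is blue exactly when it is heavy.

- *Suppose the copy is red.* Take $A=\phi(\varnothing)$. This set is red, so $|A|\ge k$ and $|A\cup Y|\ge2k$. Since $\rho(A\cup Y)<N$, the set $A\cup Y$ is heavy. Its superset $\phi(Y)$ is then heavy, hence blue, a contradiction.

- *Suppose the copy is blue.* Take $A=\phi(X)\setminus X$. The set $\phi(X)$ is blue, so $|\phi(X)|\le N-k$ and $|A\cup Y'|\le N-2k$. By (1),
$$\rho(A\cup Y')>k^2-N\ge N(N-4k+1),$$
so $A\cup Y'$ is light. Its subset $\phi(Y')$ is then light, hence red, a contradiction.

This proves $\widetilde R_4(2k)>N$.

**The constants.** Given $n$ and $c>0$, take $k=\lfloor n/2\rfloor$ and $N=\lfloor(2+c)n\rfloor$. Then $N\ge 4k$, $\;N-4k+2\le cn+4$ and $k^2\ge n(n-2)/4$. So (1) holds whenever
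$$4(2+c)(cn+4)\le n-2.$$
This is true for $c=0.02$ and $n\ge41$, and for $c=0.1$ and $n\ge223$. In these cases $\widetilde R_t(n)\ge\widetilde R_4(2k)\ge N+1>(2+c)n$ for all $t\ge4$. ∎

## 3. Proof of Theorem 2

For the lower bound, colour $Z\in Q_{2n-1}$ blue if $|Z|<n$ and red otherwise. There is no alternating 2-chain. Neither colour contains a chain of $n+1$ sets, so neither contains a copy of $Q_n$.

For the upper bound, let $m=\lfloor t/2\rfloor$ and consider a colouring of $Q_{n+mn}$ with no monochromatic copy of $Q_n$. We extend Winter's argument for $t=3$.

We first show that there is a red chain of $mn+1$ sets. This is a lemma from [1], and we include a proof. Let $h(Z)$ be the largest number of sets in a red chain of subsets of $Z$, and suppose that $h(Z)\le mn$ for all $Z$. Put $I_j=\{n+1,\dots,n+j\}$. For $Y\subseteq[n]$, let $j(Y)$ be the least $j\in\{0,\dots,mn\}$ with $h(Y\cup I_j)\le j$.

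Since $h$ is monotone, so is $j(\cdot)$. Thus the sets $Y\cup I_{j(Y)}$ form a copy of $Q_n$. Each of them is blue:

- If $j(Y)=0$, then $h(Y)=0$, so $Y$ is blue.
- If $j=j(Y)>0$, then $h(Y\cup I_{j-1})\ge j$ by minimality. A red $Y\cup I_j$ would give $h(Y\cup I_j)\ge j+1$, contrary to the choice of $j$.

There is no blue copy of $Q_n$, so a red chain $Z_0\subsetneq\dots\subsetneq Z_{mn}$ exists.

For each $i\in[m]$, the sets between $Z_{(i-1)n}$ and $Z_{in}$ form a Boolean lattice of dimension at least $n$. One of them, say $B_i$, must be blue. Then $Z_0,B_1,Z_n,B_2,\dots,B_m,Z_{mn}$ is an alternating chain with $2m+1\ge t$ members. ∎

This completes the proof of Winter's theorem.

## 4. Supplement: the sharp constant

The random up-sets in this section, and the band-by-band argument, are those of Gajdzica, Hodor and Micek [4], who credit a formula of Talagrand as inspiration. Their bands have width $\Theta(n/\log n)$. We show that, when the number of bands is fixed, different parameters allow width $(1-o(1))n$.

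Fix an integer $m\ge2$ and a real $0<\varepsilon<1/4$, and let $n$ be large. Put
$$W=\lfloor(1-4\varepsilon)n\rfloor,\qquad N=(m+1)W,\qquad q=n^{1-\varepsilon}.$$
An *up-set* is a family closed under taking supersets.

**Lemma 4.** *For each $0\le\ell\le N$ there is an up-set $\mathcal U\subseteq Q_N$ such that, for all $Z,V\subseteq[N]$ with $|V|\ge(1-\varepsilon)n$:*

*(a) if $|Z|\ge\ell$ and $V\cap Z=\varnothing$, then $Z\cup D\in\mathcal U$ for some $D\subseteq V$ with $|D|\le q$;*

*(b) if $|Z|\le\ell+W$ and $V\subseteq Z$, then $Z\setminus D\notin\mathcal U$ for some $D\subseteq V$ with $|D|\le q$.*

*Proof.* Let $p=1-n^{-1/n}\le(\ln n)/n$ and $L=\lceil n^{1-2\varepsilon+\ell/n}\rceil$. Take $2N$ lists, each consisting of $L$ random subsets of $[N]$. Each subset contains each element with probability $p$, and all choices are independent. A set *pierces* a list if it meets every member of the list. Let $\mathcal U$ be the up-set of all sets that pierce at least one list.

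For a fixed set $S$, the expected number of members of a given list that are disjoint from $S$ is $\mu(S)=Ln^{-|S|/n}$. Thus
$$n^{1-2\varepsilon-x}\le\mu(S)\le2n^{1-2\varepsilon-x}\qquad\text{when }|S|=\ell+xn. \tag{3}$$
The set $S$ pierces the list with probability $(1-n^{-|S|/n})^L\le e^{-\mu(S)}$. We show that (a) and (b) each hold with probability $1-o(1)$.

**(a)** Fix $Z$ and $V$. By (3), $\mu(Z)\le2n^{1-2\varepsilon}$ and $\mu(Z\cup V)\le2n^{-\varepsilon}$. By Markov's inequality, with probability at least $1-4n^{-\varepsilon}\ge1/2$, a given list has at most $q$ members disjoint from $Z$ and none disjoint from $Z\cup V$. In that case, form $D$ by choosing one element of $V$ from each member disjoint from $Z$. Then $Z\cup D$ pierces the list.

The $2N$ lists are independent, and there are at most $3^N$ disjoint pairs $(Z,V)$. So (a) fails with probability at most $3^N2^{-2N}=o(1)$.

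**(b)** Put $s=\lceil Nn^{-2\varepsilon}\rceil$. Each of the following holds with probability $1-o(1)$.

1. *Every member $F$ of every list has at most $\ln^2n$ elements.* We have $\mathbb E\,2^{|F|}=(1+p)^N\le n^{m+1}$. So the failure probability is at most $2NL\,n^{m+1}2^{-\ln^2n}$, which is $o(1)$ because $L=n^{O(1)}$.

2. *No set of size at most $\ell-3\varepsilon n$ pierces a list.* Such sets have $\mu\ge n^{1+\varepsilon}$ by (3). So the failure probability is at most $2^N\cdot2N\exp(-n^{1+\varepsilon})=o(1)$.

3. *No set of size at most $\ell+W$ pierces $s$ lists.* Such sets have $\mu\ge n^{2\varepsilon}$ by (3). So the failure probability is at most $2^N(2N)^s\exp(-sn^{2\varepsilon})\le(2/e)^Ne^{o(N)}=o(1)$.

Assume all three, and let $Z,V$ be as in (b). Then $|Z\setminus V|\le\ell-3\varepsilon n$. By item 2, every list has a member $F$ disjoint from $Z\setminus V$, that is, with $F\cap Z\subseteq V$. Choose one such $F$ from each list that $Z$ pierces, and let $D$ be the union of the sets $F\cap Z$. Then $D\subseteq V$, and $Z\setminus D$ pierces no list. By items 1 and 3, $|D|\le s\ln^2n\le q$. ∎

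### Proof of Theorem 3

By Theorem 2, we may assume that $m=\lfloor t/2\rfloor\ge2$. Since $\varepsilon$ is arbitrary, it suffices to show that $\widetilde R_{2m}(n)>N$.

For $1\le j\le m-1$, let $\mathcal U_j$ be given by Lemma 4 with $\ell=jW$. Colour $Z\in Q_N$ as follows.

- If $|Z|<W$, colour it blue.
- If $jW\le|Z|<(j+1)W$ with $1\le j\le m-1$, colour it red when $Z\notin\mathcal U_j$ and blue when $Z\in\mathcal U_j$.
- If $|Z|\ge mW$, colour it red.

This gives $2m$ classes of alternating colours, starting with blue, and every chain visits them in order. So there is no alternating $2m$-chain.

Suppose there is a monochromatic copy of $Q_n$, with $X$ and $\phi$ as in (2). We will modify a set $Y\subseteq X$ in $m-1$ steps, by at most $q$ elements per step. For large $n$ we have $n-mq\ge(1-\varepsilon)n>W$, so the sets $V$ below are large enough for Lemma 4.

*Suppose the copy is red.* Start with $Y=\varnothing$, so that $|\phi(Y)|\ge W$. For $j=1,\dots,m-1$, given $|\phi(Y)|\ge jW$, apply (a) to $\mathcal U_j$ with $Z=\phi(Y)$ and $V=X\setminus Y$. The red set $\phi(Y\cup D)$ contains $Z\cup D$, so it lies in $\mathcal U_j$. Its size is therefore at least $(j+1)W$. Replace $Y$ by $Y\cup D$.

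At the end, $\phi(Y)$ has at least $mW$ elements and is disjoint from $X\setminus Y$, which has more than $W$ elements. This contradicts $N=(m+1)W$.

*Suppose the copy is blue.* Start with $Y=X$, so that $|\phi(Y)|<mW$. For $j=m-1,\dots,1$, given $|\phi(Y)|<(j+1)W$, apply (b) to $\mathcal U_j$ with $Z=\phi(Y)$ and $V=Y$. The blue set $\phi(Y\setminus D)$ is contained in $Z\setminus D$, so it lies outside $\mathcal U_j$. Its size is therefore less than $jW$. Replace $Y$ by $Y\setminus D$.

At the end, $W<|Y|\le|\phi(Y)|<W$, a contradiction. ∎
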